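\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\vol{\mathrm{vol}}
\newcommand\id{\mathrm{id}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Isom{\mathrm{Isom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\Large A short proof of the optimal rigidity estimate\\[1mm]
for self-maps of a compact Riemannian manifold\\[5mm]}
Claude. Autonomous unpublished manuscript\\[6mm]

\begin{minipage}[c]{0.85\textwidth}\small
\begin{center}{\bf Abstract}\end{center}
Let $M\subset\R^d$ be a compact, connected, oriented submanifold without
boundary, and let $1<p<\infty$. A theorem of Conti, Dolzmann and M\"uller
bounds the $W^{1,p}$ distance of a map $f:M\to M$ from the orientation
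preserving isometries by a multiple of
$$e(f):=\|\dist(df,SO(M))\|_{L^p}.$$
We give a short, self-contained proof of this theorem.

By Stokes' theorem, $f$ solves $\Delta f=H\circ f$, where $H$ is the mean
curvature vector of $M$, up to an error of order $e(f)$ in $W^{-1,p}$. The
right hand side contains no derivative of $f$. Rescaled displacements are
therefore strongly compact in $W^{1,p}$, and a single blow-up argument gives
the estimate. We use neither the harmonic map heat flow, nor Korn's
inequality, nor the Lie group structure of the isometry group.
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Main result}

The model for the estimate studied here is the following theorem of
Friesecke, James and M\"uller.

\begin{theorem}[\cite{FJM}, Theorem 3.1]\label{th:FJM}
To every bounded Lipschitz domain $U\subset\R^n$ there corresponds a constant
$C$ such that, for all $f\in W^{1,2}(U;\R^n)$,
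$$\min_{R\in SO(n)}\|df-R\|_{L^2(U)}\le C\,\|\dist(df,SO(n))\|_{L^2(U)}.$$
\end{theorem}

It quantifies Liouville's theorem on maps with $df\in SO(n)$, and was preceded
by John's estimate for maps of uniformly small strain \cite{John} and by the
stability theorem of Reshetnyak \cite{Reshetnyak}. Kupferman, Maor and Shachar
\cite{KMS} carried Reshetnyak's theorem over to maps between Riemannian
manifolds, without a rate. Quantitative results involving round spheres can be
found in \cite{CLS,LZ} and \cite[Section 4]{KM}. For self-maps of an arbitrary
compact manifold the linear rate is due to Conti, Dolzmann and M\"uller.

\begin{theorem}[\cite{CDM24}, Theorem 1.2]\label{th:main}
Let $M$ be a smooth, compact, connected, oriented Riemannian manifold of
dimension $n$, without boundary. Fix a smooth isometric embedding
$\imath:M\to\R^d$ and $p\in(1,\infty)$. There is $C=C(M,\imath,p)$ such that
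every $f\in W^{1,p}(M;M)$ admits an orientation preserving isometry $\phi$ of
$M$ with
\begin{equation}\label{eq:main}
\begin{split}
&\int_M|\imath\circ f-\imath\circ\phi|^p
+|d(\imath\circ f)-d(\imath\circ\phi)|^p\,d\vol_M\\
&\qquad\le C\int_M\dist^p(df,SO(M))\,d\vol_M .
\end{split}
\end{equation}
\end{theorem}

The value of $\dist(df,SO(M))$ at $q$ is the Hilbert--Schmidt distance of
$df(q)$ from the set $SO(T_qM,T_{f(q)}M)$ of orientation preserving linear
isometries $T_qM\to T_{f(q)}M$.

The purpose of this note is to give a much shorter proof of
Theorem~\ref{th:main}. Beyond the basic facts on Sobolev spaces it needs two
classical tools, the $L^p$ theory of the Laplacian and the Lipschitz truncation
of $\R^d$-valued maps on a Euclidean ball. Both also enter the original proof.
We do not use Theorem~\ref{th:FJM} or any result of \cite{CDM24,KMS}. As in
\cite{CDM24}, the constant is obtained by contradiction and is not explicit.

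\subsection{Strategy of proof}

The proof in \cite{CDM24} first replaces $f$ by a Lipschitz map with values in
$M$, which is almost harmonic by the Riemannian Piola identity of \cite{KMS}.
The harmonic map heat flow then produces a nearby map with a uniform
$C^{1,\alpha}$ bound. Finally, this map is written as $\exp X$, the vector
field $X$ is made almost orthogonal to the Killing fields by a minimization
over the Lie group of isometries, and Korn's inequality is applied. In more
recent work \cite{CDM26} the same authors construct regular approximations
without the heat flow, and on general Lipschitz domains, by solving the
harmonic map equation in charts. This can replace the second part of the
argument, but the last part is still needed.

We construct no regular approximation, and we work with differences of maps in
$\R^d$. There are three steps.
\begin{enumerate}
\item The mean curvature equation: \quad Isometries commute with the
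Laplacian. Proposition~\ref{pr:commute} shows that an arbitrary $f$ does so up
to an error of order $e(f):=\|\dist(df,SO(M))\|_{L^p}$. For the coordinate
functions of $M\subset\R^d$ this says
$$\|\Delta f-H\circ f\|_{W^{-1,p}}\le C\,e(f),$$
where $H$ is the mean curvature vector of $M$.
\item Compactness: \quad If the theorem fails, there are maps $f_k$ at distance
$\delta_k$ from the isometries with $e(f_k)=o(\delta_k)$, and we may assume
that the identity is an almost nearest isometry. Since $H$ is Lipschitz,
$\Delta(f_k-\id)/\delta_k$ is the sum of a term bounded in $L^p$ and a term
tending to zero in $W^{-1,p}$. Hence a subsequence of $(f_k-\id)/\delta_k$
converges \emph{strongly} in $W^{1,p}$ to some $X$.
\item A closer isometry: \quad If $\delta_k\to\delta>0$, then $\id+\delta X$ is
an isometry. If $\delta_k\to0$, then $X$ is a Killing field, and its flow at
time $\delta_k$ is an isometry. Either way we have found an isometry at
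distance $o(\delta_k)$ from $f_k$, which is absurd.
\end{enumerate}

The gain comes from the form of the equation. The harmonic map equation has a
term which is quadratic in $df$, and controlling this term is the reason for
the nonlinear regularization in \cite{CDM24,CDM26}. But when $df(q)$ is an
isometry, the quadratic term is the trace of the second fundamental form and
depends only on $f(q)$. So it can be replaced by $H\circ f$, at the cost of an
error of the size that is present anyway. Moreover, strong convergence allows
us to linearize the constraint point by point, so that no $C^1$ smallness is
required.

Several of the ingredients are borrowed. The use of truncation and of the Piola
identity to obtain an approximate elliptic equation is taken from \cite{FJM}
and, on manifolds, from \cite{KMS,CDM24}. Proposition~\ref{pr:commute} is a
variant of the almost harmonicity in \cite[Section 4]{CDM24}. The invariance of
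the Laplacian is a known route to the regularity of isometries, see
\cite{TaylorIsom,KMS}. To obtain a linear rate from the fact that all
infinitesimal solutions are tangent to families of true solutions is a standard
device, familiar from the work of Allard and Almgren \cite{AA}. A blow-up to a
Killing field occurs in \cite[Section 6]{CDM24}, for vector fields that are
small in $C^1$. The two cases in the third step parallel the two conditions,
sequential rigidity and rigidity of the tangent spaces, in Borken's
characterization of Euclidean rigidity estimates \cite{Borken}.

\section{Preliminaries and notation}

From now on $M$, $\imath$ and $p$ are as in Theorem~\ref{th:main}, and
$p':=p/(p-1)$. The letter $C$ denotes constants which do not depend on the map
$f$ or on the index of a sequence.

\subsection{Sobolev maps and isometries}

We identify $M$ with $\imath(M)\subset\R^d$. Tangent spaces are then subspaces
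of $\R^d$, and $\id:M\to\R^d$ is the inclusion. On $W^{1,p}(M;\R^d)$ we use the
norm given by $\|w\|_{W^{1,p}}^p=\int_M|w|^p+|dw|^p\,d\vol_M$. The set
$W^{1,p}(M;M)$ consists of those $f\in W^{1,p}(M;\R^d)$ which take values in
$M$ almost everywhere. For such $f$ the differential $df(q)$ maps $T_qM$ to
$T_{f(q)}M$ for almost every $q$, and we put
$$\rho_f:=\dist(df,SO(M)),\qquad e(f):=\|\rho_f\|_{L^p}.$$
A linear isometry has norm $\sqrt n$, and so
\begin{equation}\label{eq:df}
|df|\le\sqrt n+\rho_f\quad\text{almost everywhere.}
\end{equation}

Let $\Isom_+(M)$ be the group of smooth diffeomorphisms of $M$ which preserve
the metric and the orientation. For $\phi\in\Isom_+(M)$, a change of variables
gives
\begin{equation}\label{eq:invariance}
\|w\circ\phi\|_{W^{1,p}}=\|w\|_{W^{1,p}},\qquad e(f\circ\phi)=e(f).
\end{equation}

\subsection{The Laplace--Beltrami operator}

The operator $\Delta=\operatorname{div}\nabla$ is understood in the sense of
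distributions and acts componentwise on $\R^d$-valued maps. With the Hodge star
$*$, one has
\begin{equation}\label{eq:star}
\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,\vol_M,\qquad
d{*du}=(\Delta u)\,\vol_M
\end{equation}
for one-forms $\alpha$, $\beta$ and smooth functions $u$. We write
$W^{-1,s}(M)$ for the dual of $W^{1,s/(s-1)}(M)$. The Calder\'on--Zygmund
theory on a compact manifold gives the following, see for instance
\cite[Chapter 13, Sections 5 and 6]{TaylorPDE}.

\begin{theorem}\label{th:CZ}
For every $s\in(1,\infty)$ and every integer $m\ge-1$, the operator
$L:=1-\Delta$ is an isomorphism from $W^{m+2,s}(M)$ onto $W^{m,s}(M)$.
\end{theorem}

\section{Lipschitz approximation}

A coordinate ball is the image of an open Euclidean ball under a smooth
parametrization which extends to a neighbourhood of the closed ball. We only
need an approximation on such sets, and it need not take values in $M$.

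\begin{lemma}\label{le:truncation}
Let $B\subset M$ be a coordinate ball. There is a constant $C$ such that for
each $f\in W^{1,p}(M;M)$ one can find a Lipschitz map $v:B\to\R^d$ with
$$\|dv\|_{L^\infty}\le C,\qquad
\vol_M(\{q\in B:v(q)\ne f(q)\})\le C\,e(f)^p.$$
\end{lemma}

\begin{proof}
The usual truncation by the maximal function \cite[Proposition A.1]{FJM} states
that on a Euclidean ball $B$, for every $f\in W^{1,p}(B;\R^d)$ and $\lambda>0$,
there is a Lipschitz map $v:B\to\R^d$ with
$$\|dv\|_{L^\infty}\le C\lambda,\qquad
|\{v\ne f\}|\le C\lambda^{-p}\int_{\{|df|>\lambda\}}|df|^p .$$
On a coordinate ball the Riemannian and the Euclidean metric are comparable, so
the same statement holds there. Take $\lambda=2\sqrt n$. By \eqref{eq:df} we
have $|df|\le2\rho_f$ on $\{|df|>\lambda\}$, and the lemma follows.
\end{proof}

\section{The Piola identity and the mean curvature equation}

We use the Piola identity in the form of Stokes' theorem for the pull-back of a
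differential form on $\R^d$.

\begin{proposition}\label{pr:commute}
For each $u\in C^\infty(M)$ there is a constant $C$ such that
$$\|\Delta(u\circ f)-(\Delta u)\circ f\|_{W^{-1,p}}\le C\,e(f)
\quad\text{for all }f\in W^{1,p}(M;M).$$
\end{proposition}

\begin{proof}
We have to show that, for $\xi\in C^\infty(M)$,
\begin{equation}\label{eq:weak}
\Big|\int_M\langle d(u\circ f),d\xi\rangle+\xi\,(\Delta u)\circ f
\;d\vol_M\Big|\le C\,e(f)\,\|\xi\|_{W^{1,p'}} .
\end{equation}
Using a fixed partition of unity, we may assume that $\xi$ has compact support
in a coordinate ball $B$. Let $v$ be the map from Lemma~\ref{le:truncation},
and set $E:=\{q\in B:v(q)\ne f(q)\}$ and $a:=|\xi|+|d\xi|$.

With a tubular neighbourhood and a cut-off function, choose a smooth, compactly
supported $(n-1)$-form $\omega$ on $\R^d$ whose pull-back to $M$ is $*du$. For
$q\in B$, $y\in\R^d$ and a linear map $A:T_qM\to\R^d$ define the number
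$P_q(y,A)$ by
$$P_q(y,A)\,\vol_M(q):=d\xi(q)\wedge A^*\omega(y)+\xi(q)\,A^*d\omega(y).$$
Then
\begin{equation}\label{eq:stokes}
\int_BP_q(v(q),dv(q))\,d\vol_M(q)=0 .
\end{equation}
Indeed, for smooth $v$ this is the integral of $d(\xi\,v^*\omega)$. The
Lipschitz case follows by mollification in the chart and dominated convergence.

If $y\in M$ and $A$ maps into $T_yM$, we also define
$$Q_q(y,A):=\langle du(y)\circ A,d\xi(q)\rangle+\xi(q)\,\Delta u(y),$$
so that the integrand in \eqref{eq:weak} is $Q_q(f(q),df(q))$. Pull-back by an
orientation preserving linear isometry commutes with $*$ and preserves the
volume form. Hence \eqref{eq:star} gives
\begin{equation}\label{eq:PQ}
P_q(y,R)=Q_q(y,R)\quad\text{for }y\in M,\ R\in SO(T_qM,T_yM).
\end{equation}
We claim that, for almost every $q\in B$,
\begin{equation}\label{eq:pointwise}
|Q_q(f(q),df(q))-P_q(v(q),dv(q))|\le C\,(\rho_f+1_E)(q)\,a(q).
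\end{equation}
Almost everywhere on $B\setminus E$ we have $f=v$ and $df=dv$, so that
$|df|\le C$. On bounded sets of $A$, both $P_q(y,A)$ and $Q_q(y,A)$ are
Lipschitz in $A$ with constant $Ca(q)$. Thus \eqref{eq:pointwise} follows from
\eqref{eq:PQ}, applied with $y=f(q)$ and the isometry $R$ nearest to $df(q)$.
On $E$ we estimate the two terms separately. The second is at most $Ca$,
because $\omega$, $d\omega$ and $dv$ are bounded. The first is at most
$C(1+|df|)a\le C(1+\rho_f)a$, by \eqref{eq:df}. This proves
\eqref{eq:pointwise}.

Since $\|\rho_f+1_E\|_{L^p}\le Ce(f)$, we obtain \eqref{eq:weak} from
\eqref{eq:stokes}, \eqref{eq:pointwise} and H\"older's inequality.
\end{proof}

Let $H:=\Delta\,\id:M\to\R^d$. This is the mean curvature vector of $M$, but
all that matters below is that it is smooth. Fix $G\in C_c^\infty(\R^d;\R^d)$
with $G(y)=y-H(y)$ for $y\in M$. Then $L\,\id=G\circ\id$, and
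Proposition~\ref{pr:commute}, applied to the $d$ coordinate functions, yields
\begin{equation}\label{eq:equation}
\|Lf-G\circ f\|_{W^{-1,p}}=\|\Delta f-H\circ f\|_{W^{-1,p}}\le C\,e(f)
\end{equation}
for all $f\in W^{1,p}(M;M)$. A first consequence is the Riemannian Liouville
theorem, compare \cite[Theorem 1]{KMS} and \cite[Lemma 4.2]{CDM24}.

\begin{lemma}\label{le:liouville}
If $f\in W^{1,p}(M;M)$ and $e(f)=0$, then $f$ agrees almost everywhere with an
element of $\Isom_+(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:equation} we have $Lf=G\circ f\in L^\infty$. Fix $s>\max(n,p)$.
Theorem~\ref{th:CZ} gives $f\in W^{2,s}\subset C^1$. If $f\in C^m$, then
$G\circ f\in W^{m,s}$, and therefore $f\in W^{m+2,s}\subset C^{m+1}$. So $f$ is
smooth, and $df$ is an orientation preserving isometry at every point. As $M$
is compact and connected, $f$ is a covering map. Its number of sheets is
$\int_Mf^*\vol_M/\int_M\vol_M=1$.
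\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]\quad
{\it Step 1}: Normalization.\\
Suppose that the theorem is false. Then for each integer $k\ge2$ there is
$f_k\in W^{1,p}(M;M)$ such that $\|f_k-\phi\|_{W^{1,p}}>k\,e(f_k)$ for all
$\phi\in\Isom_+(M)$. Lemma~\ref{le:liouville} shows that $e(f_k)>0$, and so
\begin{equation}\label{eq:delta}
\delta_k:=\inf_{\phi\in\Isom_+(M)}\|f_k-\phi\|_{W^{1,p}}\ge k\,e(f_k)>0 .
\end{equation}
Choose $\phi_k\in\Isom_+(M)$ with $\|f_k-\phi_k\|_{W^{1,p}}\le2\delta_k$. By
\eqref{eq:invariance}, replacing $f_k$ by $f_k\circ\phi_k^{-1}$ changes neither
$\delta_k$ nor $e(f_k)$. We may thus assume that
$$f_k=\id+\delta_kX_k,\qquad\|X_k\|_{W^{1,p}}\le2 .$$
Since $M$ is bounded, \eqref{eq:df} gives
$\delta_k\le\|f_k-\id\|_{W^{1,p}}\le C+e(f_k)\le C+\delta_k/2$. After passing
to a subsequence we therefore have $\delta_k\to\delta\in[0,\infty)$.

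\medskip

{\it Step 2}: Strong compactness.\\
Subtract $L\,\id=G\circ\id$ from the equation for $f_k$ and divide by
$\delta_k$. By \eqref{eq:equation} and \eqref{eq:delta},
\begin{equation}\label{eq:Xk}
LX_k=B_kX_k+r_k,\qquad\|r_k\|_{W^{-1,p}}\le\frac Ck,
\end{equation}
where the matrix fields $B_k:=\int_0^1dG(\id+t\delta_kX_k)\,dt$ are uniformly
bounded. By Theorem~\ref{th:CZ}, the maps $L^{-1}(B_kX_k)$ are bounded in
$W^{2,p}$, and $L^{-1}r_k\to0$ in $W^{1,p}$. The embedding of $W^{2,p}$ into
$W^{1,p}$ is compact. Hence, along a subsequence,
\begin{equation}\label{eq:strong}
X_k\to X\quad\text{strongly in }W^{1,p}(M;\R^d).
\end{equation}
Moreover $\|\rho_{f_k}/\delta_k\|_{L^p}\le1/k$. Along a further subsequence we
thus have, for almost every $q\in M$,
\begin{equation}\label{eq:ae}
X_k(q)\to X(q),\qquad dX_k(q)\to dX(q),\qquad\rho_{f_k}(q)/\delta_k\to0 .
\end{equation}

\medskip

{\it Step 3}: The case $\delta>0$.\\
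Here $f_k\to f:=\id+\delta X$ in $W^{1,p}$. For each $q$, the set of pairs
$(y,R)$ with $y\in M$ and $R\in SO(T_qM,T_yM)$ is compact. By \eqref{eq:ae} it
contains $(f(q),df(q))$ for almost every $q$. Thus $f\in W^{1,p}(M;M)$ and
$e(f)=0$, and Lemma~\ref{le:liouville} gives $f\in\Isom_+(M)$. But then
$\delta_k\le\|f_k-f\|_{W^{1,p}}\to0$, which contradicts $\delta>0$.

\medskip

{\it Step 4}: The case $\delta=0$.\\
Now $B_k\to dG\circ\id$ boundedly almost everywhere, so \eqref{eq:Xk} and
\eqref{eq:strong} give $LX=(dG\circ\id)X$. This is a linear equation with
smooth coefficients. By Theorem~\ref{th:CZ} and induction, $X\in W^{m,p}$ for
all $m$, and so $X$ is smooth.

Let $q$ be a point at which \eqref{eq:ae} holds. From
$q+\delta_kX_k(q)\in M$ we get $X(q)\in T_qM$. For a unit vector $w\in T_qM$ we
have
$$\big|\,|w+\delta_k\,dX_k(q)w|-1\big|=\big|\,|df_k(q)w|-1\big|
\le\rho_{f_k}(q).$$
Dividing by $\delta_k$ and letting $k\to\infty$, we find
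$\langle w,dX(q)w\rangle=0$. By continuity,
\begin{equation}\label{eq:killing}
X(q)\in T_qM\quad\text{and}\quad\langle w,dX(q)w\rangle=0
\quad\text{for all }q\in M,\ w\in T_qM,
\end{equation}
that is, $X$ is a Killing field.

Let $(\psi_t)_{t\in\R}$ be the flow of $X$ on $M$. For $w\in T_qM$ the vector
$w_t:=d\psi_t(q)w\in T_{\psi_t(q)}M$ solves
$\frac d{dt}w_t=dX(\psi_t(q))w_t$, so its length is constant by
\eqref{eq:killing}. Since $\psi_t$ is isotopic to the identity, it also
preserves the orientation. Hence $\psi_t\in\Isom_+(M)$. The map
$(t,q)\mapsto\psi_t(q)$ is smooth, and Taylor's formula gives
$\|\psi_t-\id-tX\|_{W^{1,p}}=O(t^2)$ as $t\to0$. Using $\psi_{\delta_k}$ as a
competitor in \eqref{eq:delta}, we arrive at
$$1\le\frac{\|f_k-\psi_{\delta_k}\|_{W^{1,p}}}{\delta_k}
\le\|X_k-X\|_{W^{1,p}}+O(\delta_k).$$
By \eqref{eq:strong} the right hand side tends to zero. Both cases are
therefore impossible, and the theorem is proved.
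\end{proof}

\end{document}
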